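\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rn}{\mathbb{R}^{n}}
\DeclareMathOperator{\Av}{Av}

\title[Interpolation Hilbert spaces: a direct proof]
{A direct description of the interpolation Hilbert spaces between Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Mikhailets and Murach that identifies the interpolation Hilbert spaces for a couple of Sobolev spaces with certain H\"ormander spaces. It covers $\Rn$, half-spaces and bounded Lipschitz domains, all real orders, and the endpoint cases. The function parameter is read off from the norms of modulated copies of one function, and the space is then identified by averaging over signs. The theorems of Ovchinnikov, Donoghue and Loewner are not used, nor is the spectral theorem.
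\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Interpolation carries estimates for a linear operator from two Sobolev spaces to spaces that lie between them, and this makes it a basic tool for boundary-value problems \cite{LionsMagenes72,MM14}. V.~A.~Mikhailets and A.~A.~Murach \cite{MM15} determined all the Hilbert spaces to which such estimates pass. For the couple of orders $s_{0}<s_{1}$, these are the H\"ormander spaces $H^{\varphi}$ for which $\varphi(t)/t^{s_{0}}$ increases and $\varphi(t)/t^{s_{1}}$ decreases, up to bounded factors.

The difficult half of their theorem says that there are no other spaces. In \cite{MM15}, and again in the later work \cite{MMZ21} on Hilbert scales, it is deduced from V.~I.~Ovchinnikov's classification for abstract Hilbert couples \cite[Theorem 11.4.1]{Ovchinnikov84}. As is explained in \cite{Ameur14,MM15}, that classification relies on W.~F.~Donoghue's description of exact interpolation norms \cite{Donoghue67}. Donoghue's proof depends in turn on Loewner's theory of monotone matrix functions. Y.~Ameur \cite{Ameur03,Ameur14} found another route to Donoghue's theorem, through the exact $K$-monotonicity of Hilbert couples. Both routes pass through an isometric theorem, although the goal concerns only equivalent norms.

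Our purpose is to replace this chain by a one-page argument. Given an interpolation Hilbert space $H$, we define $\varphi(2^{k})$ as the norm in $H$ of a fixed function modulated to a frequency near $2^{k}$. A rank-one operator gives the required inequalities for $\varphi$. A sum of rank-one operators with arbitrary signs gives $H\subseteq H^{\varphi}$, and its adjoint gives $H^{\varphi}\subseteq H$. All this takes place directly on the domain, so no abstract interpolation space has to be constructed and then identified.

The individual devices are classical. Dyadic blocks and rank-one test operators are standard in interpolation theory; see \cite{AronszajnGagliardo65,BerghLofstrom76,Ovchinnikov84}. Averaging a Hilbert norm over signs is the usual way to see that a normalized unconditional basis of a Hilbert space is a Riesz basis (cf.\ \cite{Lorch39}). Averaging to extract the diagonal of an operator is known as Tong's argument; see \cite[Proposition 1.c.8]{LT77}. The contribution of this paper is the proof of necessity obtained by combining them. For sufficiency we write out the argument of C.~Foia\c{s} and J.-L.~Lions \cite{FoiasLions61} and J.~Peetre \cite{Peetre68}. Like \cite{MM15}, we use an extension operator of the kind constructed by V.~S.~Rychkov \cite{Rychkov99}.

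Section~\ref{sec2} gives the definitions and states the results. Section~\ref{sec3} collects three known auxiliary facts, and Section~\ref{sec4} contains the proof. In Section~\ref{sec5} we add a short construction of the extension operator, so that none of the results mentioned above is assumed. A reader who accepts Rychkov's theorem may omit that section.

\section{H\"ormander spaces and the main results}\label{sec2}

All spaces are complex. We write $A\lesssim B$ if $A\leq CB$ with a constant $C$ that depends only on the spaces under consideration and on auxiliary objects fixed once and for all. The notation $A\asymp B$ means $A\lesssim B\lesssim A$.

A Borel function $\varphi:[1,\infty)\to(0,\infty)$ belongs to the class $\mathrm{OR}$ if, for some $a>1$ and $c\geq1$,
\begin{equation}\label{OR}
c^{-1}\leq\varphi(\lambda t)/\varphi(t)\leq c\qquad(t\geq1,\ 1\leq\lambda\leq a).
\end{equation}
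Given real numbers $s_{0}<s_{1}$, we consider the stronger requirement that, for some $c\geq1$,
\begin{equation}\label{cond}
c^{-1}\lambda^{s_{0}}\leq\varphi(\lambda t)/\varphi(t)\leq c\,\lambda^{s_{1}}
\qquad(t\geq1,\ \lambda\geq1).
\end{equation}
Separating the cases $t\geq r$ and $t\leq r$ shows that \eqref{cond} is the same as
\begin{equation}\label{cond2}
\varphi(t)\leq c\,\varphi(r)\max\{(t/r)^{s_{0}},(t/r)^{s_{1}}\}\qquad(t,r\geq1).
\end{equation}

Put $\langle\xi\rangle:=(1+|\xi|^{2})^{1/2}$, and let $\widehat f$ be the Fourier transform of $f$ with kernel $(2\pi)^{-n/2}e^{-ix\cdot\xi}$. For $\varphi\in\mathrm{OR}$, the H\"ormander space $H^{\varphi}(\Rn)$ is formed by the tempered distributions $f$ with locally integrable $\widehat f$ and
\[
\|f\|_{\varphi}^{2}:=\int_{\Rn}\varphi^{2}(\langle\xi\rangle)\,|\widehat f(\xi)|^{2}\,d\xi<\infty.
\]

Throughout, $\Omega$ is $\Rn$, an open half-space, or a bounded domain with Lipschitz boundary, and $R$ denotes restriction to $\Omega$. The Hilbert space $H^{\varphi}(\Omega):=R\,H^{\varphi}(\Rn)$ carries the quotient norm $\inf\{\|f\|_{\varphi}:Rf=u\}$. The choice $\varphi(t)=t^{s}$ gives the Sobolev spaces $H^{(s)}(\Rn)$ and $H^{(s)}(\Omega)$. We abbreviate
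\[
X_{j}:=H^{(s_{j})}(\Omega),\qquad Y_{j}:=H^{(s_{j})}(\Rn)\qquad(j=0,1).
\]

By an operator on the couple $X:=[X_{0},X_{1}]$ we mean a bounded linear operator $T$ on $X_{0}$ that restricts to a bounded operator on $X_{1}$. The larger of its two norms is denoted by $\|T\|_{X}$. We use the same terminology for $Y:=[Y_{0},Y_{1}]$. A Hilbert space $H$ is an \emph{interpolation space} for $X$ if $X_{1}\subseteq H\subseteq X_{0}$ continuously and every operator on $X$ restricts to a bounded operator on~$H$.

The following are Theorems 2.4 and 2.7 of \cite{MM15}.

\begin{theorem}\label{th1}
Let $s_{0}<s_{1}$ be real numbers. The interpolation Hilbert spaces for $[H^{(s_{0})}(\Omega),H^{(s_{1})}(\Omega)]$ are, up to equivalence of norms, exactly the spaces $H^{\varphi}(\Omega)$ with $\varphi\in\mathrm{OR}$ subject to \eqref{cond}.
\end{theorem}

\begin{theorem}\label{th2}
The Hilbert spaces that are interpolation spaces for at least one couple $[H^{(s_{0})}(\Omega),H^{(s_{1})}(\Omega)]$, $s_{0}<s_{1}$, are, up to equivalence of norms, exactly the spaces $H^{\varphi}(\Omega)$ with $\varphi\in\mathrm{OR}$.
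\end{theorem}

\begin{remark}
The proof gives an explicit formula for $\varphi$ in terms of $H$, namely \eqref{phi}. The shape of $\Omega$ enters only through Proposition~\ref{ext}. Thus Theorem~\ref{th1} holds for every nonempty open set that has an extension operator common to the orders $s_{0}$ and $s_{1}$.
\end{remark}

\section{Auxiliary results}\label{sec3}

\begin{proposition}\label{ext}
There is a linear map $E:X_{0}\to Y_{0}$ such that $RE=I$ and $E:X_{j}\to Y_{j}$ is bounded for $j=0,1$.
\end{proposition}

For $\Omega=\Rn$ take $E=I$. The other cases are contained in \cite{Rychkov99} and are proved in Section~\ref{sec5}.

The next fact is standard \cite[Theorem 2.4.2]{BerghLofstrom76}.

\begin{proposition}\label{cg}
If $H$ is an interpolation space for $X$, then $\|T\|_{H\to H}\lesssim\|T\|_{X}$ uniformly over the operators $T$ on $X$.
\end{proposition}

\begin{proof}
These operators form a Banach space under $\|\cdot\|_{X}$. The map $T\mapsto T|_{H}$ into the bounded operators on $H$ has a closed graph, since convergence in either operator norm implies convergence of $Tu$ in $X_{0}$ for each $u\in H$.
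\end{proof}

The last fact goes back to \cite{FoiasLions61,Peetre68}; see also \cite[Section 5.4]{BerghLofstrom76}.

\begin{proposition}\label{suff}
If $\varphi\in\mathrm{OR}$ satisfies \eqref{cond}, then every operator $S$ on $Y$ is bounded on $H^{\varphi}(\Rn)$.
\end{proposition}

\begin{proof}
Assume $\|S\|_{Y}\leq1$ and put $d:=2(s_{1}-s_{0})$. For a Borel function $h\geq0$ on $(0,\infty)$ and $f\in Y_{0}$, set
\[
Q_{h}(f):=\int_{\Rn}\langle\xi\rangle^{2s_{0}}\,h(\langle\xi\rangle^{d})\,|\widehat f(\xi)|^{2}\,d\xi\in[0,\infty].
\]
We claim that $Q_{h}(Sf)\leq2Q_{h}(f)$ whenever $h$ is concave and nondecreasing.

For $h(\tau)=1$ and $h(\tau)=\tau$ this follows from $\|S\|_{Y}\leq1$. For $h(\tau)=\min\{\tau,\rho\}$ with $0\leq\rho<\infty$, write $f=f_{0}+f_{1}$, where $\widehat f_{1}$ is $\widehat f$ cut off to the set $\langle\xi\rangle^{d}\leq\rho$. Then
\[
Q_{h}(Sf)\leq2\rho\|Sf_{0}\|_{Y_{0}}^{2}+2\|Sf_{1}\|_{Y_{1}}^{2}
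\leq2\rho\|f_{0}\|_{Y_{0}}^{2}+2\|f_{1}\|_{Y_{1}}^{2}=2Q_{h}(f).
\]
In general the right derivative $h'$ is nonnegative and nonincreasing, so
\[
h(\tau)=h(0+)+\int_{0}^{\tau}h'(x)\,dx=h(0+)+\int_{0}^{\infty}\min\{\tau,\rho(y)\}\,dy,
\]
where $\rho(y)\in[0,\infty]$ is the length of the interval $\{x>0:h'(x)>y\}$. Tonelli's theorem now proves the claim.

Apply it to the following infimum of increasing affine functions:
\[
h(\tau):=\inf_{r\geq1}\varphi^{2}(r)\,(r^{-2s_{0}}+r^{-2s_{1}}\tau).
\]
For $t\geq1$ we have $c^{-2}\varphi^{2}(t)\leq t^{2s_{0}}h(t^{d})\leq2\varphi^{2}(t)$, by \eqref{cond2} on the left and by the choice $r=t$ on the right. Hence $\|Sf\|_{\varphi}\leq2c\|f\|_{\varphi}$.
\end{proof}

\section{Proof of the main result}\label{sec4}

Let $\|\cdot\|$ and $(\cdot,\cdot)$ be the norm and inner product of $L_{2}(\Rn)$. The latter also denotes the pairing of $H^{(s)}(\Rn)$ with $H^{(-s)}(\Rn)$. For $k=0,1,2,\dots$, let $P_{k}$ be the Fourier multiplier by the indicator of the shell $\{2^{k}\leq1+|\xi|<2^{k+1}\}$. On this shell $\langle\xi\rangle\asymp2^{k}$. So, for each $\varphi$ subject to \eqref{cond}, including $t^{s_{0}}$ and $t^{s_{1}}$,
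\begin{equation}\label{dyadic}
\|f\|_{\varphi}^{2}\asymp\sum_{k\geq0}\varphi^{2}(2^{k})\,\|P_{k}f\|^{2}\qquad(f\in Y_{0}),
\end{equation}
where the two sides are finite or infinite together.

\begin{proof}[Proof of Theorem~\ref{th1}]
\textsl{Necessity.} Let $H$ be an interpolation Hilbert space for $X$.

Fix a Schwartz function $w$ with $\|w\|=1$ and $\operatorname{supp}\widehat w\subset\{|\xi|<1/2\}$. After a translation, $w$ is not identically zero on $\Omega$, so we can fix $\chi\in C_{0}^{\infty}(\Omega)$ with $\int\chi|w|^{2}=1$. The functions $e_{k}(x):=e^{i(2^{k}-1/2)x_{1}}w(x)$ satisfy
\begin{equation}\label{waves}
P_{k}e_{k}=e_{k},\qquad\|e_{k}\|=1,\qquad(\chi e_{k},e_{k})=1.
\end{equation}
In particular, $Re_{k}$ is a nonzero element of $X_{1}\subseteq H$. Define
\begin{equation}\label{phi}
\varphi(t):=\|Re_{k}\|_{H}\qquad(2^{k}\leq t<2^{k+1}).
\end{equation}

For $u\in X_{0}$, let $Mu$ be $\chi u$ extended by zero, so that $MRf=\chi f$. Multiplication by $\chi$ is bounded on $Y_{j}$, and therefore $M:X_{j}\to Y_{j}$ is bounded. If $S$ is an operator on $Y$, then $RSE$ and $RSM$ are operators on $X$, and Proposition~\ref{cg} gives
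\begin{equation}\label{test}
\|RSEu\|_{H}+\|RSMu\|_{H}\lesssim\|S\|_{Y}\,\|u\|_{H}\qquad(u\in H).
\end{equation}

\smallskip
\emph{Step 1: $\varphi$ satisfies \eqref{cond}.} The rank-one operator $S:=(\cdot,e_{k})e_{l}$ has norm $\lesssim2^{(l-k)s_{j}}$ on $Y_{j}$ by \eqref{dyadic}. By \eqref{waves}, $RSM$ sends $Re_{k}$ to $Re_{l}$. Thus \eqref{test} yields
\[
\varphi(2^{l})\lesssim\varphi(2^{k})\max\{2^{(l-k)s_{0}},2^{(l-k)s_{1}}\}\qquad(k,l\geq0).
\]
Since $\varphi$ is constant on dyadic intervals, \eqref{cond2} follows. Hence \eqref{cond} holds and $\varphi\in\mathrm{OR}$.

\smallskip
\emph{Step 2: averaging over signs.} Given $f\in Y_{0}$, put $b_{k}:=\|P_{k}f\|$ and write $P_{k}f=b_{k}f_{k}$ with $P_{k}f_{k}=f_{k}$ and $\|f_{k}\|=1$. (If $b_{k}=0$, take $f_{k}=e_{k}$.) For a finite set $F$ of indices and signs $\varepsilon\in\{-1,1\}^{F}$, put
\[
u_{\varepsilon}:=\sum_{k\in F}\varepsilon_{k}b_{k}Re_{k},\qquad
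S_{\varepsilon}:=\sum_{k\in F}\varepsilon_{k}(\cdot,f_{k})e_{k},\qquad
S_{\varepsilon}^{*}:=\sum_{k\in F}\varepsilon_{k}(\cdot,e_{k})f_{k}.
\]
Both operators satisfy $\|P_{k}Sg\|\leq\|P_{k}g\|$ for all $k$ and $g\in Y_{0}$. By \eqref{dyadic}, their norms $\|\cdot\|_{Y}$ are bounded independently of $f$, $F$ and $\varepsilon$. Clearly $RS_{\varepsilon}f=u_{\varepsilon}$.

Let $\Av$ denote the mean over all $\varepsilon$; then $\Av\varepsilon_{k}\varepsilon_{l}=\delta_{kl}$. Expanding the inner product of $H$, we get
\begin{equation}\label{av1}
\Av\|u_{\varepsilon}\|_{H}^{2}=\sum_{k\in F}\varphi^{2}(2^{k})\,\|P_{k}f\|^{2}.
\end{equation}
Similarly, by \eqref{waves},
\begin{equation}\label{av2}
\Av RS_{\varepsilon}^{*}Mu_{\varepsilon}
=\Av\sum_{k,l\in F}\varepsilon_{k}\varepsilon_{l}\,b_{l}\,(\chi e_{l},e_{k})\,Rf_{k}
=\sum_{k\in F}RP_{k}f.
\end{equation}

\smallskip
\emph{Step 3: $H\subseteq H^{\varphi}(\Omega)$.} Let $u\in H$, and take $f:=Eu$ in Step~2. By \eqref{av1} and \eqref{test},
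\[
\sum_{k\in F}\varphi^{2}(2^{k})\,\|P_{k}f\|^{2}=\Av\|RS_{\varepsilon}Eu\|_{H}^{2}\lesssim\|u\|_{H}^{2}.
\]
As $F$ is arbitrary, \eqref{dyadic} gives $\|f\|_{\varphi}\lesssim\|u\|_{H}$. Since $u=Rf$, the inclusion holds and is continuous.

\smallskip
\emph{Step 4: $H^{\varphi}(\Omega)\subseteq H$.} Let $f\in H^{\varphi}(\Rn)$; then $f\in Y_{0}$ by \eqref{cond}. By \eqref{av2}, \eqref{test} and \eqref{av1},
\[
\Bigl\|\sum_{k\in F}RP_{k}f\Bigr\|_{H}^{2}
\leq\Av\|RS_{\varepsilon}^{*}Mu_{\varepsilon}\|_{H}^{2}
\lesssim\sum_{k\in F}\varphi^{2}(2^{k})\,\|P_{k}f\|^{2}.
\]
In view of \eqref{dyadic}, the series $\sum_{k}RP_{k}f$ satisfies the Cauchy criterion in $H$, and its sum has norm $\lesssim\|f\|_{\varphi}$. That sum is $Rf$, because the series converges to $Rf$ in $X_{0}$. So this inclusion is continuous too, and $H=H^{\varphi}(\Omega)$ with equivalent norms.

\medskip
\textsl{Sufficiency.} Let $\varphi\in\mathrm{OR}$ satisfy \eqref{cond}. Then $t^{s_{0}}\lesssim\varphi(t)\lesssim t^{s_{1}}$, so $X_{1}\subseteq H^{\varphi}(\Omega)\subseteq X_{0}$ continuously. If $T$ is an operator on $X$, then $S:=ETR$ is an operator on $Y$. For $u=Rf$ with $f\in H^{\varphi}(\Rn)$ we have $Tu=RSf$. By Proposition~\ref{suff},
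\[
\|Tu\|_{H^{\varphi}(\Omega)}\leq\|Sf\|_{\varphi}\lesssim\|S\|_{Y}\|f\|_{\varphi}.
\]
It remains to take the infimum over $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
By Theorem~\ref{th1}, it is enough to check that every $\varphi\in\mathrm{OR}$ satisfies \eqref{cond} for some $s_{0}<s_{1}$. Let $a^{k-1}\leq\lambda\leq a^{k}$ with an integer $k\geq1$. Applying \eqref{OR} $k$ times, we bound both $\varphi(\lambda t)/\varphi(t)$ and its reciprocal by $c^{k}\leq c\,\lambda^{\log_{a}c}$. So we may take $s_{1}=-s_{0}=1+\log_{a}c$.
\end{proof}

\section{The extension operator}\label{sec5}

We follow Rychkov's scheme \cite{Rychkov99} (see also \cite{ShiYao21}), in which the indicator of the domain is inserted into a reproducing formula whose kernels are supported in a cone. We need only two orders and only $L_{2}$-based spaces. The kernels can therefore be taken from an explicit semigroup, and Plancherel's theorem supplies the estimates.

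\begin{proof}[Proof of Proposition~\ref{ext}]
For suitable open sets $G$ we construct an operator $\Pi_{G}$ on $Y$ such that, for all $f\in Y_{0}$,
\begin{equation}\label{Pi}
\Pi_{G}f=f\ \text{on }G,\qquad\text{and}\qquad\Pi_{G}f=0\ \text{on }\Rn\ \text{whenever}\ f=0\ \text{on }G.
\end{equation}
Once this is done for $G=\Omega$, the rule $E(Rf):=\Pi_{\Omega}f$ defines $E$ unambiguously and gives $RE=I$. Its boundedness follows from the definition of the quotient norms.

\smallskip
\emph{Step 1.} Suppose that $\Rn$ has a basis $v_{1},\dots,v_{n}$ with $G+yv_{m}\subseteq G$ for all $y\geq0$ and all $m$. This is true of $\Rn$, of half-spaces, and of the region above a Lipschitz graph in any orthogonal coordinates. Put
\[
p(\xi):=\sum_{m=1}^{n}(1-iv_{m}\cdot\xi)^{1/2},
\]
with principal square roots. Each summand has argument in $(-\pi/4,\pi/4)$, so $\operatorname{Re}p\asymp|p|\asymp\langle\xi\rangle^{1/2}$. Fix an integer $N>2\max\{|s_{0}|,|s_{1}|\}$. For $t>0$, let $\Psi_{t}$ be the Fourier multiplier by
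\[
\psi_{t}:=\gamma\,(tp)^{N}e^{-tp},\qquad\gamma:=2^{N}/\sqrt{(2N-1)!},
\]
and let $\Psi_{t}^{*}$ be the multiplier by $\overline{\psi_{t}}$. Both map every Sobolev space into $L_{2}(\Rn)$. Euler's gamma integral gives
\begin{equation}\label{gamma}
\int_{0}^{\infty}\psi_{t}(\xi)^{2}\,\frac{dt}{t}=1,\qquad
\int_{0}^{\infty}t^{-4s}|\psi_{t}(\xi)|^{2}\,\frac{dt}{t}\asymp\langle\xi\rangle^{2s}\quad(|s|<N/2).
\end{equation}

We claim that $\Psi_{t}$ preserves the closed subspace of $H^{(s)}(\Rn)$ formed by the distributions that vanish on $G$. The translations $f\mapsto f(\cdot+yv_{m})$ with $y\geq0$ preserve it. Put $z=1-iv_{m}\cdot\xi$ in the classical subordination formula
\[
e^{-t\sqrt z}=\frac{t}{2\sqrt{\pi}}\int_{0}^{\infty}y^{-3/2}e^{-t^{2}/(4y)}e^{-zy}\,dy\qquad(\operatorname{Re}z>0).
\]
It shows that the multiplier by $e^{-tp}$ is a product of $n$ absolutely convergent integrals of such translations. This multiplier therefore preserves the subspace. So does its $N$-th derivative in $t$, which exists in the operator norm and is a nonzero multiple of $\Psi_{t}$. This proves the claim.

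For $s\in\{s_{0},s_{1}\}$, define $\Pi_{G}$ by
\[
(\Pi_{G}f,g):=\int_{0}^{\infty}(\mathbf 1_{G}\Psi_{t}f,\Psi_{t}^{*}g)\,\frac{dt}{t}
\qquad\bigl(f\in H^{(s)}(\Rn),\ g\in H^{(-s)}(\Rn)\bigr).
\]
The inner product under the integral is at most $t^{-2s}\|\Psi_{t}f\|\cdot t^{2s}\|\Psi_{t}^{*}g\|$ in modulus. By the Cauchy--Schwarz inequality, Plancherel's theorem and \eqref{gamma}, $\Pi_{G}$ is bounded on $H^{(s)}(\Rn)$. The two definitions agree on $Y_{1}$, so $\Pi_{G}$ is an operator on $Y$.

If $f=0$ on $G$, then $\mathbf 1_{G}\Psi_{t}f=0$ by the claim, and $\Pi_{G}f=0$. For any $f\in Y_{0}$ and $g\in C_{0}^{\infty}(G)$, the first formula in \eqref{gamma} and the claim give
\[
(f-\Pi_{G}f,g)=\int_{0}^{\infty}\bigl(\Psi_{t}(\mathbf 1_{\Rn\setminus G}\Psi_{t}f),g\bigr)\,\frac{dt}{t}=0.
\]
Thus \eqref{Pi} holds.

\smallskip
\emph{Step 2.} Let $\Omega$ be a bounded Lipschitz domain. Cover $\overline\Omega$ by finitely many open sets $U_{l}$ such that $\Omega\cap U_{l}=G_{l}\cap U_{l}$, with each $G_{l}$ as in Step~1. Choose $\theta_{l},\eta_{l}\in C_{0}^{\infty}(U_{l})$ with $\sum_{l}\theta_{l}=1$ on $\Omega$ and $\eta_{l}\theta_{l}=\theta_{l}$, and set
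\[
\Pi_{\Omega}f:=\sum_{l}\eta_{l}\,\Pi_{G_{l}}(\theta_{l}f).
\]
This is an operator on $Y$. A distribution with compact support in $U_{l}$ vanishes on $\Omega$ if and only if it vanishes on $G_{l}$. Applied to $\eta_{l}(\Pi_{G_{l}}-I)(\theta_{l}f)$, this gives the first property in \eqref{Pi} for $\Omega$. Applied to $\theta_{l}f$, it gives the second.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ameur03}
Y.~Ameur, \emph{The Calder\'on problem for Hilbert couples}, Ark. Mat. \textbf{41} (2003), 203--231.

\bibitem{Ameur14}
Y.~Ameur, \emph{Interpolation between Hilbert spaces}, arXiv:1401.6090.

\bibitem{AronszajnGagliardo65}
N.~Aronszajn, E.~Gagliardo, \emph{Interpolation spaces and interpolation methods}, Ann. Mat. Pura Appl. (4) \textbf{68} (1965), 51--118.

\bibitem{BerghLofstrom76}
J.~Bergh, J.~L\"ofstr\"om, \emph{Interpolation Spaces. An Introduction}, Springer, Berlin, 1976.

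\bibitem{Donoghue67}
W.~F.~Donoghue, \emph{The interpolation of quadratic norms}, Acta Math. \textbf{118} (1967), 251--270.

\bibitem{FoiasLions61}
C.~Foia\c{s}, J.-L.~Lions, \emph{Sur certains th\'eor\`emes d'interpolation}, Acta Sci. Math. (Szeged) \textbf{22} (1961), 269--282.

\bibitem{LT77}
J.~Lindenstrauss, L.~Tzafriri, \emph{Classical Banach Spaces I}, Springer, Berlin, 1977.

\bibitem{LionsMagenes72}
J.-L.~Lions, E.~Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications}, vol.~I, Springer, Berlin, 1972.

\bibitem{Lorch39}
E.~R.~Lorch, \emph{Bicontinuous linear transformations in certain vector spaces}, Bull. Amer. Math. Soc. \textbf{45} (1939), 564--569.

\bibitem{MM14}
V.~A.~Mikhailets, A.~A.~Murach, \emph{H\"ormander Spaces, Interpolation, and Elliptic Problems}, De Gruyter, Berlin, 2014.

\bibitem{MM15}
V.~A.~Mikhailets, A.~A.~Murach, \emph{Interpolation Hilbert spaces between Sobolev spaces}, Results Math. \textbf{67} (2015), 135--152; arXiv:1106.2049.

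\bibitem{MMZ21}
V.~Mikhailets, A.~Murach, T.~Zinchenko, \emph{An extended Hilbert scale and its applications}, arXiv:2102.08089.

\bibitem{Ovchinnikov84}
V.~I.~Ovchinnikov, \emph{The method of orbits in interpolation theory}, Math. Rep. \textbf{1} (1984), 349--515.

\bibitem{Peetre68}
J.~Peetre, \emph{On interpolation functions. II}, Acta Sci. Math. (Szeged) \textbf{29} (1968), 91--92.

\bibitem{Rychkov99}
V.~S.~Rychkov, \emph{On restrictions and extensions of the Besov and Triebel--Lizorkin spaces with respect to Lipschitz domains}, J. London Math. Soc. (2) \textbf{60} (1999), 237--257.

\bibitem{ShiYao21}
Z.~Shi, L.~Yao, \emph{New estimates of Rychkov's universal extension operator for Lipschitz domains and some applications}, arXiv:2110.14477.

\end{thebibliography}

\end{document}
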